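\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hypertexnames=false]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\Kt}{\widetilde{K}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\Lane}{\textsc{Lane}}
\newcommand{\Select}{\textsc{Select}}
\newcommand{\Loop}{\textsc{Loop}}

\title{Min-Cut Oracles for Planar Graphs with Vertex Capacities,\\
Terminal Sets and Failures in Almost-Linear Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be an undirected $n$-vertex planar graph with non-negative real
capacities. We study three kinds of minimum cut query that no Gomory-Hu
tree can answer: cuts between two vertices when vertices as well as edges
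have capacities, edge cuts between two sets of vertices, and either of
these after some capacities have been changed. For every fixed $k$ and
$\eps>0$, we give a data structure of size $O(n^{1+\eps})$ that exactly
answers, in polylogarithmic time, every such query naming at most $k$
vertices and edges. To our knowledge, polylogarithmic query time was not
known with truly subquadratic space for any of the three.

Any $q$ queries given in advance can be answered in total time
$\Ot(n^{1+\eps}+q)$. The oracle for all queries is built in $\Ot(n^k)$
time. The construction is randomized and the queries are deterministic.
\end{abstract}

\section{Introduction}

The minimum $st$-cuts of an undirected graph with edge capacities fit in a
single tree~\cite{GH61}. Borradaile, Sankowski and Wulff-Nilsen~\cite{BSW}
computed this tree in near-linear time for planar graphs, and so obtained a
min $st$-cut oracle with constant query time; this was later extended to
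surfaces~\cite{BENW}. The tree ceases to exist as soon as vertices can be
cut, or a query has several sources, or a query may alter the graph. In
this paper we show that in planar graphs a fast exact oracle of
almost-linear size survives each of these changes.

\subsubsection*{Vertex capacities}

With vertex capacities, even a planar graph can have $\Theta(n^2)$ distinct
cut values. Join vertices $x_1,\dots,x_n$ of capacity zero to two hubs of
infinite capacity, giving the two edges at $x_i$ capacities $ni$ and $n-i$.
For $i<j$, the min $x_ix_j$-cut has value $ni+n-j$. In general sparse
graphs, computing all values takes $n^{3-o(1)}$ time under the Strong
Exponential Time Hypothesis~\cite{AKT}. The closest planar results concern
digraphs, for which all values can be tabulated in $\Ot(n^2)$
time~\cite{LNSW}. For polynomially bounded integer capacities, Karczmarz
gave an oracle with $\Ot(nr)$ space and $\Ot(n^{3/2}/r^{3/4})$ query time,
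for any $r\le n$~\cite{Kar}.

\subsubsection*{Terminal sets and capacity changes}

In a general graph, the minimum cuts between two sets with $k$ vertices in
total can take $\Theta(n^{k-1})$ distinct values~\cite{CKK}. A related task
is to report a min $st$-cut after some edges fail or are inserted. Baswana
and Pandey handle one unit-capacity edge in constant time and quadratic
space~\cite{BP}; see~\cite{BPP} for recent work on representing all minimum
cuts. For planar graphs one can instead apply the changes to a dynamic data
structure. This takes $\Ot(n^{2/3})$ time for exact answers~\cite{INSW} and
$n^{o(1)}$ amortized time for approximate ones~\cite{FGMPP}.

\subsubsection*{A common form for the queries}

The \emph{elements} of $G$ are its vertices and edges. Each has a capacity
in $[0,\infty]$. A \emph{query} consists of disjoint non-empty sets $S,T$
of vertices, called \emph{terminals}, and new capacities for a set $U$ of
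elements, where $|S|+|T|+|U|\le k$. It asks for the least capacity, after
the change, of a set of non-terminal elements that meets every $S$-to-$T$
path. We require one of the following:
\begin{enumerate}
\item[(i)] all vertex capacities are infinite, before and after the change;
or
\item[(ii)] $|S|=|T|=1$.
\end{enumerate}
A failure is a change of capacity to zero.

\paragraph{Techniques}
We view cuts as closed walks in a prescribed $\mathbb Z_2$-homology class,
as in~\cite{CEFN} (Section~\ref{sec:walks}). For each query we cut the
sphere along $O(1)$ shortest paths, in the manner of Thorup~\cite{Tho},
into polygons (Section~\ref{sec:skeleton}) whose distances are known in
advance (Section~\ref{sec:dist}). Shortest homotopic paths then stay in
short chains of polygons, by a convexity argument of the kind used by Colin
de Verdi\`ere and Erickson~\cite{CE} (Section~\ref{sec:corridor}).

What is new is how we optimize over such a chain in polylogarithmic time.
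Almost-linear distance oracles~\cite{CGMW} locate the target in a Voronoi
diagram stored for the source. Here the metric depends on the query, and a
cycle has no source. We instead store a few solved instances, and prove
that planarity forces any other instance to be comparable with them almost
everywhere. Inferring comparisons from a random sample is reminiscent of
Kane, Lovett and Moran~\cite{KLM}. For cycles we run Reif's
recursion~\cite{Reif}, and show that only a constant number of its branches
need be kept at any depth. Section~\ref{sec:overview} gives an overview and
states the results.

\subsection{Planar graphs and simplifying assumptions}\label{sec:defs}

We fix $k\ge2$ and $0<\eps\le1$. All constants, including exponents of
logarithms hidden by $\Ot(\cdot)$, may depend on them. Capacities occupy
one word and are added, subtracted and compared in constant time. We treat
$\infty$ as a symbol larger than all reals, and use a second symbol
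$\Omega$ larger than all multiples of $\infty$.

We make $G$ a simple triangulation of the sphere by deleting loops,
subdividing parallel edges and adding edges of capacity zero. Let $H$ be
its barycentric subdivision. Thus $H$ has a \emph{node} for each vertex,
edge and face of $G$, incident objects are adjacent, and the faces of $H$
are \emph{triangles}. The weight of a node is its capacity, or zero for a
face. The length of an edge of $H$ is the average weight of its ends, so a
closed walk pays for a node once per visit.

We add a random positive infinitesimal to every weight. By the Isolation
Lemma~\cite{MVV}, shortest paths in $H$ are then unique with high
probability. Note that every edge of $H$ is a shortest path.

\subsection{Cuts as closed walks}\label{sec:walks}

The \emph{class} of a closed walk that avoids the terminals is its
$\mathbb Z_2$-homology class in the sphere minus the terminals. It records,
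for each two terminals, the parity of the number of crossings with a curve
joining them. There are at most $2^k$ classes. Let $\chi^*$ be the class
that is odd exactly for the pairs with one terminal in each of $S$ and $T$.

\begin{lemma}\label{lem:walks}
Up to infinitesimals, the answer to a query is the least total length,
under the new weights, of a set of closed walks in $H$ that avoid the
terminals and have distinct non-zero classes with sum $\chi^*$.
\end{lemma}
\begin{proof}
Such walks meet every curve from $S$ to $T$, so the elements on them form a
cut. Conversely, suppose the answer is finite. In case (i), some minimum
cut consists of the edges leaving a vertex set. Its dual is a union of
edge-disjoint cycles whose classes sum to $\chi^*$. Drop the cycles of
class zero, and drop cycles of equal class in pairs. In case (ii), let $X$
be the set of elements reachable from the source without entering a given
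minimum cut. The boundary of the union of the triangles incident to $X$
separates the two terminals, so it contains a simple cycle that does. This
cycle visits only faces and elements of the cut.
\end{proof}

\subsection{Skeletons and polygons}\label{sec:skeleton}

Let $F=S\cup T\cup U$. We \emph{raise} the nodes of $F$ by adding $\Omega$
to their original weights. The new capacities play no further part until
Section~\ref{sec:query}.

A \emph{skeleton} for $F$ is a connected subgraph $\Sigma$ of $H$ with a
set of \emph{marks} that includes $F$ and all nodes whose degree in
$\Sigma$ is not two. The marks cut $\Sigma$ into paths, called
\emph{sides}, and each side must be a shortest path of $H$. Since no inner
node of a side is raised, every subpath of a side remains a unique shortest
path after raising. Cutting the sphere along $\Sigma$ gives triangulated
closed discs. These discs, with the raised weights, are the \emph{polygons}
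of $\Sigma$.

\begin{lemma}\label{lem:skeleton}
In $\Ot(n^{1+\eps/4})$ time we can build a family of polygons of total size
$O(n^{1+\eps/4})$ such that every $F$ has a skeleton with $O(1)$ sides
whose polygons are all in the family. The skeleton, and the positions of
its sides on its polygons, can be found in polylogarithmic time. Each node
of $H$ has $O(1)$ copies in a polygon.
\end{lemma}
\begin{proof}
Let $\mathcal T$ be a shortest path tree of $H$. The duals of the other
edges form a tree of degree at most three on the triangles. Frederickson's
topology tree~\cite{Fre} is a sequence of $O(\log n)$ partitions of this
dual tree into connected \emph{clusters}, running from single triangles to
the whole tree. Each cluster is left by at most three dual edges and is the
union of at most two clusters of the previous partition. Let
$b=n^{\eps/(8k)}$ and keep only every $\lceil\log b\rceil$-th partition,
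together with the first and last. Now there are $O(1)$ levels, and a
cluster has $O(b)$ children.

For each $v\in F$, choose the two triangles at the edge from $v$ to its
parent (at any incident edge, if $v$ is the root). Choose all clusters that
contain a chosen triangle, and \emph{select} the $O(1)$ non-tree edges
whose duals leave a chosen cluster. Let $\Sigma$ consist of the selected
edges and the smallest subtree of $\mathcal T$ containing their ends. Mark
$F$, these ends, the branching nodes and the top node of the subtree. Each
side is a single edge or a vertical path of $\mathcal T$.

The faces of $\Sigma$ correspond to the components of the dual tree minus
the selected edges. In particular, each chosen triangle is a face, so $F$
lies on $\Sigma$. The boundary of a face consists of its selected edges and
the paths of $\mathcal T$ between consecutive ones. It therefore depends
only on the component, and it consists of $O(1)$ edges and vertical paths.
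A node of $F$ inside one of these vertical paths has its parent edge on the
boundary, which happens only for a chosen triangle. Hence each component
yields $O(1)$ weighted polygons.

A component is a single triangle, or a component of some cluster minus at
most $2k$ of its children. The possible components thus have total size
$O(nb^{2k})$. At query time, lowest common ancestors and an Euler tour of
$\mathcal T$ give $\Sigma$ with its embedding. Polygons are looked up by
their selected edges, and positions on their boundaries follow from depths
in $\mathcal T$.
\end{proof}

\subsection{Precomputing distances}\label{sec:dist}

Let $d_R$ denote distance inside a polygon $R$. We break ties between
shortest paths in $R$ by a further, smaller perturbation, which is used for
nothing else. The chosen path between two boundary nodes is their
\emph{link}. For every polygon of the family we build Klein's
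multiple-source shortest path structure~\cite{Klein}, augmented as
in~\cite{GMWW} (see~\cite[Section 2]{CGMW}). It takes $O(|R|\log|R|)$ time
and space. For the shortest path tree of any boundary node, it answers
distance, ancestor and preorder queries in $O(\log n)$ time. So it tells us
whether a node is left of, on, or right of a link.

If $u,u',v',v$ occur in this cyclic order on the boundary, then the links
from $u$ to $v'$ and from $u'$ to $v$ meet. This gives the Monge
inequality~\cite{FR}
\begin{equation}\label{eq:monge}
d_R(u,v)+d_R(u',v')\le d_R(u,v')+d_R(u',v).
\end{equation}
Equality holds if the links from $u$ to $v$ and from $u'$ to $v'$ meet.

Let $I$ be an interval of the boundary and $x$ a boundary node not interior
to $I$. The \emph{profile} of $x$ on $I$ is the function $d_R(x,\cdot)$ on
$I$, up to an additive constant.

\begin{lemma}\label{lem:profile}
The profile of $x$ on $I=[a,b]$ is determined by $d_R(x,b)-d_R(x,a)$. There
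are numbers $N_v\ge1$, one for each boundary node and with sum $O(|R|)$,
such that every interval $I$ has at most $\sum_{v\in I}N_v$ profiles.
\end{lemma}
\begin{proof}
Let $v^+$ follow $v$ on the boundary, let
$\delta_v(x)=d_R(x,v^+)-d_R(x,v)$, and let $N_v$ be the number of values of
$\delta_v$. As $x$ moves from $b$ to $a$ outside $I$, all $\delta_v$ with
$v,v^+\in I$ are monotone in the same direction, by~\eqref{eq:monge}. This
gives the first claim and the bound on the number of profiles.

If $z$ is the last common node of the links from $x$ to $v$ and to $v^+$,
then $\delta_v(x)=d_R(z,v^+)-d_R(z,v)$, and the paths from $z$ to $v$ and
$v^+$ share only $z$. By planarity of the shortest path tree of $z$, a
given $z$ has this property for at most $\deg(z)+2$ nodes $v$. Summing over
$z$ gives $\sum_vN_v=O(|R|)$.
\end{proof}

We number each boundary starting at an end of a selected edge, which
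defines its \emph{dyadic intervals}. Let $B=n^{\Theta(1)}$ be a power of
two, to be fixed in Section~\ref{sec:train}. The \emph{children} of a
dyadic interval are its $B$ equal parts, or its nodes if it has fewer than
$B$. After $O(1)$ steps to a child, only one node is left.

\subsection{Corridors and lanes}\label{sec:corridor}

A \emph{corridor} $K$ is a sequence of copies $R_1,\dots,R_m$ of polygons
of one skeleton, with $m=O(1)$, in which $R_j$ is glued to $R_{j+1}$ along
a \emph{gate} $\Gamma_j$. A gate is a subpath, with at least one edge, of a
side across which the two polygons face each other. The two gates of a copy
lie on different sides of that copy. So $K$ is a closed disc, which maps to
the sphere and may overlap itself there. The \emph{marks of $K$} are the
marks of the skeleton and the ends of the gates, regarded as nodes of $H$.
Raised nodes occur only on the boundary of $K$. We order each gate from
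left to right, as seen when travelling along $K$.

The \emph{completion} $\Kt$ is obtained by repeating the following for
ever: to every maximal unglued subpath of a side of a copy, glue a fresh
copy of the polygon across that side. The copies form an infinite tree, and
$\Kt$ is a covering space over the sphere minus the marks of $K$. Hence a
map from a simply connected complex to the sphere lifts to $\Kt$ whenever
it avoids these marks.

\begin{lemma}\label{lem:convex}
A shortest path in $\Kt$ between two nodes of $K$ stays in $K$, and meets
each gate in at most one subpath.
\end{lemma}
\begin{proof}
Each path along which two copies are glued separates $\Kt$. Its subpaths
are unique shortest paths in $\Kt$, because their images are unique
shortest paths in $H$.
\end{proof}

Let $x$ and $y$ be boundary nodes of $R_1$ and $R_m$ that are not interior
to a gate. A \emph{sequence} $X$ from $x$ to $y$ has $X(0)=x$, $X(m)=y$ and
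a \emph{site} $X(j)$ on each gate $\Gamma_j$. Its cost is
$\sum_jd_{R_j}(X(j-1),X(j))$, and we identify it with the concatenation of
its links. By Lemma~\ref{lem:convex}, the least cost is the distance from
$x$ to $y$ in $\Kt$. Moreover, every gate node on a shortest path is a site
of some optimal sequence. Writing $\wedge$ and $\vee$ for sitewise minimum
and maximum, \eqref{eq:monge} gives
\begin{equation}\label{eq:lattice}
\cost(X\wedge Y)+\cost(X\vee Y)\le\cost(X)+\cost(Y).
\end{equation}
So there is a least optimal sequence, which we call the \emph{lane} from
$x$ to $y$. Every contiguous part of a lane is a lane.
Inequality~\eqref{eq:lattice} also holds when the ends vary along gates. It
follows that lanes are \emph{monotone}: moving either end to the right
along its gate moves no site to the left.

If $X\le Y$, their links do not cross. We say that $X$ and $Y$ \emph{split}
a node $z$ of $H$ if, in some $R_j$, a copy of $z$ lies in the closed region
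between their links but not on both links. This can be tested in
$O(\log n)$ time. For $X_1\le Y_1\le X_2\le Y_2\le\cdots$, a copy that lies
between the links of three pairs $X_l,Y_l$ is on both links of the middle
pair. Therefore
\begin{equation}\label{eq:split}
\text{each node of $H$ is split by only $O(1)$ of the pairs $X_l,Y_l$.}
\end{equation}

A \emph{cyclic corridor} is a periodic sequence of polygons and gates, with
period $m=O(1)$. We only ever unroll $O(1)$ periods of it. A sequence over
one period is \emph{closed} if it ends at the copy of its first site. For
$q\in\Gamma_0$, let $f(q)$ be the cost of the lane from $q$ to its copy on
$\Gamma_m$.

\subsection{Overview of the algorithm and analysis}\label{sec:overview}

A \emph{lane request} gives a corridor with ends $x,y$ and asks for the
lane. A \emph{loop request} gives a cyclic corridor and a dyadic interval
$I\subseteq\Gamma_0$, and asks for a minimizer of $f$ on $I$ and its cost.
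In Section~\ref{sec:query} we prove:

\begin{theorem}\label{thm:reduce}
A query can be answered in polylogarithmic time from the answers to
$O(\log n)$ requests, which depend only on $F$.
\end{theorem}

Both kinds of request are solved by the same pattern. We keep a list of
intervals of a gate, halve all of them, and discard intervals until only
$O(1)$ remain. To discard one, we form a \emph{key} that describes our
situation within a single polygon. Under that key we look up a few
\emph{references}, which are constant-size records of solved instances. A
call that finds no applicable reference is \emph{stuck}.
Sections~\ref{sec:lanes} and~\ref{sec:loops} give the rules for lanes and
loops. Although there are many more requests than keys,
Section~\ref{sec:train} shows that polylogarithmically many references per
key are enough:

\begin{theorem}\label{thm:requests}
Given $N\le n^{O(1)}$ requests, in $\Ot(n^{1+\eps}+N)$ time we can, with
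high probability, build a structure of size $O(n^{1+\eps})$ that answers
each of them in polylogarithmic time.
\end{theorem}

\subsubsection*{Results}

The size in Theorem~\ref{thm:requests} does not depend on $N$. Applying the
two theorems to all $O(n^k)$ sets $F$ gives our main result.

\begin{theorem}\label{thm:oracle}
Fix $k\ge2$ and $\eps>0$. Every undirected $n$-vertex planar graph has a
data structure of size $O(n^{1+\eps})$ that exactly answers every query of
type (i) or (ii) in polylogarithmic worst-case time. It can be built in
$\Ot(n^k)$ time with high probability.
\end{theorem}

Applying them only to the sets $F$ that are needed gives an algorithm.

\begin{theorem}\label{thm:batch}
Any $q$ queries of type (i) or (ii), given in advance, can be answered in
$\Ot(n^{1+\eps}+q)$ time with high probability. In particular, this is the
time needed for the maximum flow values of $q$ vertex pairs in an
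undirected planar graph with vertex and edge capacities.
\end{theorem}

\begin{corollary}
In both theorems, a query of type (i) may also insert edges, directed or
undirected and not necessarily preserving planarity, provided their ends
are counted towards $k$.
\end{corollary}
\begin{proof}
Try every way of adding the non-terminal ends to $S$ and $T$, and pay for
the inserted edges that go from $S$ to $T$.
\end{proof}

Several questions are left open. Unlike~\cite{BSW}, we do not build the
full oracle in near-linear time, and the exponent of the logarithm in our
query time grows with $k$ and $1/\eps$. We do not treat terminal sets and
vertex capacities at once. Nor do we treat directed graphs, for which
Lemma~\ref{lem:convex} fails.

\section{Finding lanes}\label{sec:lanes}

The procedure $\Lane(K,x,y)$ answers a lane request. If $m=1$ it is a
distance query. Otherwise, for $q\in\Gamma_1$, let $\alpha(q)=d_{R_1}(x,q)$
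and let $h(q)$ be the cost of the lane from $q$ to $y$. A recursive call
with fewer polygons evaluates $h(q)$. We need the leftmost minimizer of
$\alpha+h$. We cut $\Gamma_1$ into $O(\log n)$ dyadic intervals of $R_1$,
and find the leftmost minimizer on each interval $I$ by a procedure
$\Select(I)$.

\subsection{Comparing two requests}

Let $(K,x,y)$ and $(K',x',y')$ have the same first polygon, and let $[a,b]$
lie in both first gates. The two requests may come from different
skeletons. In this section we count $y$ among the marks of $K$, and $y'$
among those of $K'$. Call $[a,b]$ \emph{clean} if, for each of the two
requests, the lanes from $a$ and $b$ to its target split no mark of the
other request.

\begin{lemma}\label{lem:monotone}
If $[a,b]$ is clean, then $D=h-h'$ is monotone on $[a,b]$.
\end{lemma}
\begin{proof}
Let $a\le p<q<r\le b$. We show that $D(q)\ge\min\{D(p),D(r)\}$. Exchanging
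the requests gives $D(q)\le\max\{D(p),D(r)\}$, and the lemma follows.

Let $\rho_p,\rho_r$ be the lanes of $K'$ from $p,r$ to $y'$. They lie
between the lanes from $a$ and $b$, so they split no mark of $K$. Let
$\sigma$ be the lane of $K$ from $q$ to $y$.

If $\rho_p$ contains $q$, it follows the gate from $p$ to $q$. Then
$h'(p)-h'(q)$ is the length of this segment, which is at least $h(p)-h(q)$.
So $D(p)\le D(q)$. The same applies if $\rho_r$ contains $q$.

Otherwise, follow $\rho_p$ and $\rho_r$ to their first common node $w$.
Together with a segment of the gate that has $q$ in its interior, they
enclose a closed disc $\Lambda\subseteq K'$. Every node of $\Lambda$ other
than $w$ is split by the two lanes, as is every node that precedes $w$ on
either lane. None of these is a mark of $K$. So $\Lambda\setminus\{w\}$
lifts to $\Kt$, with the gate segment going to the same segment of
$\Gamma_1$. The triangles of $\Lambda$ at $w$ form one fan, so the lift
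extends to $w$.

Trace $\sigma$ in $\Lambda$ from $q$, using the inverse of this lift
locally. This is possible at every interior node of $\Lambda$. It is also
possible at an inner node of the gate segment, where the next edge of
$\sigma$ belongs to $R_2$. Since $\sigma$ ends at a mark of $K$, the trace
reaches $\rho_p$ or $\rho_r$. Say it first does so at a node $z$ of
$\rho_p$.

Exchange the prefixes $P=\rho_p[p,z]$ and $Q=\sigma[q,z]$. This gives a
walk from $p$ to $y$ in $\Kt$ and a walk from $q$ to $y'$ in $K'$. Apart
from $z$, no node of $P$ is raised in $K$ and no node of $Q$ is raised in
$K'$. So the total length does not increase, and
$h(p)+h'(q)\le h(q)+h'(p)$. That is, $D(p)\le D(q)$.
\end{proof}

Each request has $O(1)$ marks. By~\eqref{eq:split}, there is a constant $c$
such that, for any two requests, at least one of any $c$ disjoint intervals
lying in both first gates is clean.

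\subsection{Discarding an interval}

If $I$ is a single node, $\Select(I)$ evaluates it. Otherwise it starts
with the list containing only $I$. In each round it halves every interval
of the list. Then, as long as there are at least $2c$ intervals, it
discards one of the first $2c$. After at most $\log B$ rounds the list
holds fewer than $2c$ children of $I$, and we call $\Select$ on each.

To discard, group the $2c$ intervals into $c$ consecutive pairs $J<J'$. The
\emph{span} of a pair is the smallest interval $[a,b]$ containing both, and
its \emph{slope} is $h(b)-h(a)$. Its \emph{winner} is $J$ if
$\min_J(\alpha+h)\le\min_{J'}(\alpha+h)$, and $J'$ otherwise. Knowing one
winner lets us discard its partner. We compute the lanes from the $2c$ ends
of the spans, and hence the slopes.

The \emph{key} consists of $R_1$, $I$, the profile of $x$ on $I$, and the
$2c$ intervals. A \emph{reference} for this key records the corridor and
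target of some call with this key, together with its $2c$ lanes, its slopes
and its winners. The reference \emph{applies} if, for some pair with a
clean span, one of the following holds:
\begin{itemize}
\item its winner is $J$, and our slope is at least its slope; or
\item its winner is $J'$, and our slope is at most its slope.
\end{itemize}
By Lemma~\ref{lem:monotone}, $h-h'$ is non-decreasing on the span in the
first case and non-increasing in the second. As $\alpha-\alpha'$ is
constant on $I$, in both cases our winner is the winner of the reference.
Testing a reference takes $O(\log n)$ time.

\begin{lemma}\label{lem:progress}
Take any set of calls with a common key, and make a uniformly random one of
them a reference. It applies to an expected fraction at least $2^{-c-1}$ of
the set.
\end{lemma}
\begin{proof}
Two independent random calls have the same $c$ winners with probability at
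least $2^{-c}$. If they do, take a pair whose span is clean for them.
Whichever way the two slopes compare, one of the calls applies to the other.
\end{proof}

\section{Finding loops}\label{sec:loops}

We now describe the procedure $\Loop(I)$, which answers a loop request. If
$I$ is a single node, this is a lane request. Otherwise, shrink $\Gamma_0$
and its periodic copies to $I$; this does not change $f$ on $I$. Let $\OPT$
be the least cost of a closed sequence. By~\eqref{eq:lattice} there is a
least optimal closed sequence $C$. For $q\in I$, let $\sigma_q$ be the lane
from $q$ to its copy on $\Gamma_{2m}$, which goes round twice.

\begin{lemma}\label{lem:twice}
If $C$ starts at $q$, then $\sigma_q$ is $C$ traversed twice.
\end{lemma}
\begin{proof}
Let $X$ and $Y$ be the two halves of $\sigma_q$. Then $X\wedge Y$ and
$X\vee Y$ are closed, and their total cost is at most
$\cost(\sigma_q)\le2\,\OPT$. So both are optimal and
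$\cost(\sigma_q)=2\,\OPT$. The first fact gives $C\le X\wedge Y$. The
second gives $X,Y\le C$, because a lane is a least optimal sequence.
\end{proof}

As before, we halve a list of intervals until they are children of $I$. We
also collect closed sequences as \emph{candidates}, and maintain that
either some candidate is optimal or $C$ starts in a listed interval. After
each halving, three rules bring the length of the list below a constant
$W$. At the end we call $\Loop$ on the remaining children and return the
best of their answers and the candidates.

\subsection{Intervals that drift or are flat}

If $C$ starts in $[a,b]$, then by Lemma~\ref{lem:twice} it lies between
$\sigma_a$ and $\sigma_b$ for two periods. Write
$V_j=[\sigma_a(j),\sigma_b(j)]$. We apply the following two rules to every
listed interval $[a,b]$.

\paragraph{Rule 1.} If $V_j\cap V_{j+m}=\emptyset$ for some $0\le j\le m$,
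discard $[a,b]$. Here periodic copies of a gate are identified.

\paragraph{Rule 2.} Suppose that, in some $R_j$, \eqref{eq:monge} is an
equality for the ends of $V_{j-1}$ and $V_j$. Then it is an equality
throughout these intervals. So for fixed $u_0\in V_{j-1}$ and $v_0\in V_j$,
\[
d_{R_j}(u,v)=d_{R_j}(u,v_0)+d_{R_j}(u_0,v)-d_{R_j}(u_0,v_0)
\qquad(u\in V_{j-1},\ v\in V_j).
\]
The best closed sequence through $V_{j-1}$ and $V_j$ is therefore given by
the lane from $u_0$ to $v_0$ through $R_j,\dots,R_{j+m}$, with $\Gamma_j$
shrunk to $V_j$ and $\Gamma_{j+m-1}$ shrunk to $V_{j-1}$. (If $m=1$, use
their intersection. A gate shrunk to one node cuts the request in two.) Add
this sequence to the candidates and discard $[a,b]$.

\medskip
Suppose $W$ intervals survive these rules. Number them from left to right,
and from now on write $\sigma_p$ for the lane at the left end of the $p$-th
one. Since Rule 1 failed,
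\begin{equation}\label{eq:drift}
\sigma_p(j)\le\sigma_{p+1}(j+m)\quad\text{and}\quad
\sigma_p(j+m)\le\sigma_{p+1}(j)\qquad(0\le j\le m).
\end{equation}
Let $\sigma_p(0)\le q\le\sigma_{p'}(0)$. By~\eqref{eq:drift} and
monotonicity, the closed lane at $q$ lies between $\sigma_{p-1}$ and
$\sigma_{p'+1}$. Using~\eqref{eq:drift} again,
\begin{equation}\label{eq:position}
\text{the closed lane at $q$, traversed twice, lies between $\sigma_{p-2}$
and $\sigma_{p'+2}$.}
\end{equation}

\begin{lemma}\label{lem:disjoint}
Let $[a,b]$ survive Rule 2. Two lanes $X\le\sigma_a$ and $Y\ge\sigma_b$
over a common range of gates are node-disjoint.
\end{lemma}
\begin{proof}
If their links met in some polygon, \eqref{eq:monge} would be an equality
for them, and hence for $\sigma_a$ and $\sigma_b$. So a common node $z$
would lie on an inner gate $\Gamma_j$ of the range. Lanes are least, so
$X(j)\le Y(j)\le z$. By Lemma~\ref{lem:convex}, one of the two links of $X$
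at this gate contains $Y(j)$. But $Y(j)$ is on both links of $Y$ at this
gate, a contradiction.
\end{proof}

\subsection{Finding a fan}

We are left with many disjoint strips, and any of them might contain $C$.
We next find one polygon in which shortest paths from a single node spread
out over many strips, and then stay apart for a whole period. Let $\kappa$
be a constant, fixed in Section~\ref{sec:hint} independently of $B$.

\begin{lemma}\label{lem:fan}
If $W$ is a large enough constant, then $O(1)$ lane requests find the
following, possibly after reversing the direction of travel (but not the
order on the gates): an index $1\le i\le m$, a node $x\in\Gamma_{i-1}$,
lanes $\rho_1\le\dots\le\rho_\kappa$ from $x$ to $\Gamma_{i+m}$, and
indices $\pi_1,\dots,\pi_{\kappa-1}$. With $R=R_i$, they satisfy:
\begin{enumerate}
\item On the \emph{window} $\Gamma_i,\dots,\Gamma_{i+m}$, the lanes
$\sigma_{\pi_l-3},\dots,\sigma_{\pi_l+3}$ lie between $\rho_l$ and
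$\rho_{l+1}$.
\item The sites $q_l=\rho_l(i)$ lie in distinct children
$J_1<\dots<J_\kappa$ of a dyadic interval $J$ of $R$. These are contained
in an interval $I^*\subseteq\Gamma_i$ that is a union of children of $J$.
\item The number $\nu$ of indices $i<j\le i+m$ for which $R_j$ is a copy of
$R$ and $\rho_l(j)\in I^*$ is the same for all $l$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\tau_{p,r}$ be the lane from $\sigma_p(0)$ to $\sigma_r(2m)$. Colour
each triple $p<p'<r$ by the least $j$ with
$\tau_{p,r}(j)\ge\sigma_{p'}(j)$; this is between $1$ and $2m$. By Ramsey's
theorem there are indices $p_1<\dots<p_N$ all of whose triples have one
colour $i$, where $N$ is as large a constant as we wish.

If $i\le m$, let $x=\sigma_{p_2}(i-1)$. For $l\ge3$, consider the lane from
$x$ to $\sigma_{p_l}(2m)$. By monotonicity it lies between $\tau_{p_1,p_l}$
and $\sigma_{p_l}$. Its site on $\Gamma_i$ is thus at least
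$\sigma_{p_{l-1}}(i)$. So from $\Gamma_i$ on, it lies between
$\sigma_{p_{l-1}}$ and $\sigma_{p_l}$.

If $i>m$, let $x=\sigma_{p_{N-1}}(i)$. For $l\le N-2$, the lane from
$\sigma_{p_l}(0)$ to $x$ lies between $\sigma_{p_l}$ and $\tau_{p_l,p_N}$.
So up to $\Gamma_{i-1}$, it lies between $\sigma_{p_l}$ and
$\sigma_{p_{l+1}}$. Reversing the direction, which renames $\Gamma_j$ as
$\Gamma_{2m-j}$, gives the situation of the first case.

Truncate these lanes at $\Gamma_{i+m}$ and keep every tenth. This gives
part 1, which persists when lanes are omitted. The sites on $\Gamma_i$ are
now distinct. The tree of children has constant depth, so if $N$ is large
then some dyadic interval $J$ has $(m+1)\kappa+2$ children that contain a
site. Keep one lane for each. Omit the first and last, and let $I^*$ be the
span of the other children. At least $\kappa$ of the remaining lanes have
the same $\nu$.
\end{proof}

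We call this a \emph{fan}. By Lemma~\ref{lem:disjoint} its lanes are
disjoint on the window. By~\eqref{eq:drift}, each $\rho_l$ with
$1<l<\kappa$ ends between the copies of $q_{l-1}$ and $q_{l+1}$, and hence
in the copy of $I^*$.

\subsection{Reusing a loop of another request}\label{sec:hint}

The \emph{key} of a fan consists of its direction of travel, $R$, $J$,
$I^*$, the profile of $x$ on $I^*$, the children $J_1,\dots,J_\kappa$, and
$\nu$. A \emph{reference} records the corridor and fan of one call with
this key, whose objects we write with primes. For each
$7\le l\le\kappa-7$ it also records a \emph{hint}, defined as follows. Take
a minimizer of $f'$ on the span of its listed intervals number $\pi'_{l-3}$
and $\pi'_{l+3}$. The hint is the site on $\Gamma'_{i'}$ of the closed lane
at this minimizer.

The $l$-th \emph{wedge} of a fan is the closed region of its window between
$\rho_{l-5}$ and $\rho_{l+6}$. It is simply connected. There are disjoint
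lanes on both sides of it, so it avoids the left and right boundaries of
the corridor and contains no raised node. Call $l$ \emph{good} if
\begin{itemize}
\item our $l$-th wedge contains no copy of a mark of the reference, and
\item in neither fan does the $l$-th wedge contain a copy of an end of
$I^*$.
\end{itemize}
These conditions concern $O(1)$ copies of nodes, and each copy is in at
most twelve wedges of its fan. We fix $\kappa$ so large that a good $l$
always exists. It can be found in $O(\log n)$ time.

\paragraph{Rule 3.} While at least $W$ intervals remain, find a fan for the
first $W$, and a good index $l$ for the reference stored under its key. Add
to the candidates the closed lane that starts on $\Gamma_i$ at the $l$-th
hint, and discard interval number $\pi_l$.

\medskip
Thus a single reference serves every call with its key. The next lemma
justifies the rule.

\begin{lemma}\label{lem:hint}
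If $C$ starts in interval number $\pi_l$, then the candidate added by
Rule 3 is optimal.
\end{lemma}
\begin{proof}
Let $\Lambda$ be our $l$-th wedge, and let $\Kt'$ be the completion of two
periods of the corridor of the reference. Since $l$ is good, there is a
lift $\varphi:\Lambda\to\Kt'$ that takes the first gate of $\Lambda$ to the
same part of $I^*\subseteq\Gamma'_{i'}$. It preserves lengths.

\emph{Step 1: the lanes of the reference are trapped between ours.}
Let $t\in\{l-3,l+4\}$. The site $q'_t$ lies in $J_t$, strictly between
$q_{t-1}$ and $q_{t+1}$. Trace $\rho'_t$ from $q'_t$ in $\Lambda$, using
the inverse of $\varphi$ locally. We claim that the trace meets neither
$\rho_{t-1}$ nor $\rho_{t+1}$.

Suppose it first meets one of them, $\rho_s$, at $z$. Let $\alpha$
represent the common profile. The two quantities
\[
\alpha(q_s)+|\rho_s[q_s,z]|\qquad\text{and}\qquad
\alpha(q'_t)+|\rho'_t[q'_t,z]|
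\]
measure two routes to $z$, and both routes exist in both corridors. The
first is at most the second because $\rho_s$ is shortest from $x$. The
second is at most the first because $\rho'_t$ is shortest from $x'$. So
either prefix can replace the other. If $s=t-1$, the reference gets an
optimal sequence with site $q_s<q'_t$. If $s=t+1$, we get one with site
$q'_t<q_s$. Each contradicts that lanes are least, which proves the claim.

\emph{Step 2: the two windows end together.}
An \emph{arrival} of a path is a step along an edge interior to the polygon
$R$ that ends in $I^*$. Consider a path in $\Lambda$ that starts on the
first gate and meets each gate in at most one subpath. It can make an
arrival only on first reaching the exit gate of a copy of $R$. The part of
that gate in $\Lambda$ contains no end of $I^*$, so it is inside $I^*$ or
disjoint from it. By part 3 of Lemma~\ref{lem:fan}, exactly $\nu$ of these
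gates are of the first kind, and the last gate is one of them. So the path
reaches the last gate exactly at its $\nu$-th arrival.

This applies to the trace of $\rho'_t$: if it left a gate and came back,
then $\varphi$ would map a segment of that gate to a shortcut for
$\rho'_t$. It also applies to $\rho'_t$ in its own $l$-th wedge. Hence
$\rho'_t$ reaches the last gates of both windows with the same edge, and
afterwards only runs along $I^*$. So the whole of $\rho'_t$ from $q'_t$ on
has a trace $P_t$, which crosses $\Lambda$ strictly between $\rho_{t-1}$
and $\rho_{t+1}$.

\emph{Step 3: the two corridors share a strip.}
Let $A$ be the region of our window between $P_{l-3}$ and $P_{l+4}$. Let
$A'$ be the region of the other window between $\rho'_{l-3}$ and
$\rho'_{l+4}$. By Step 2, $\varphi$ maps the boundary of $A$ bijectively to
the boundary of $A'$. The sum of the images of the triangles of $A$, and
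the sum of the triangles of $A'$, are therefore integer $2$-chains with the
same boundary. They are equal, because $\Kt'$ is infinite and connected
across edges and so has no non-zero finite $2$-cycle. Now $\varphi$
preserves orientation and is locally injective, so it is an isomorphism
from $A$ to $A'$. On the first and last gates it preserves positions in
$I^*$.

\emph{Step 4: comparing the loops.}
On our window, $C$ lies between $\rho_l$ and $\rho_{l+1}$, and so inside
$A$. Let $q^*\in[q_l,q_{l+1}]$ be its site on $\Gamma_i$. Let $C'$ be the
closed lane of the reference that starts at $q^*$ on $\Gamma'_{i'}$. By
Step 3, $\cost(C')\le\OPT$.

We have $q'_{l-1}<q^*<q'_{l+2}$, so $C'$ lies between $\rho'_{l-2}$ and
$\rho'_{l+3}$ by monotonicity. The window of the reference contains
$\Gamma'_{m'}$, which is a copy of $\Gamma'_0$. By part 1 of
Lemma~\ref{lem:fan} and~\eqref{eq:drift}, the site of $C'$ on this gate is
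in the range that defines the $l$-th hint. So the closed lane from which
the hint was taken costs at most $\OPT$.

By~\eqref{eq:position}, the periodic extension of that lane lies between
$\rho'_{l-3}$ and $\rho'_{l+4}$ on the window, that is, inside $A'$. Its
preimage under $\varphi$ is a walk in our corridor from the hint to the
next copy of the hint, of length at most $\OPT$.
\end{proof}

\section{Choosing the references}\label{sec:train}

In this section we prove Theorem~\ref{thm:requests}.

\subsubsection*{Counting keys}

Every key names a polygon, a dyadic interval, a profile on part of that
interval, and $O(1)$ subintervals made of its children. Each boundary node
is in $O(\log n)$ dyadic intervals. By Lemmas~\ref{lem:skeleton}
and~\ref{lem:profile}, the number of possible keys is therefore
\[
Z=\Ot(n^{1+\eps/4}B^{e}),\qquad e=\max\{2c,\kappa+2\}.
\]
Neither $c$ nor $\kappa$ depends on $B$. We choose $B$ with
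$B^{e+1}=\Theta(n^{\eps/2})$, so that $ZB=\Ot(n^{1+3\eps/4})$, and only
then choose $W$. By Lemma~\ref{lem:profile} a key takes $O(1)$ words. We
keep the keys in a search tree, each with a list of references. References
are only ever appended, and a call uses the first one that applies. So a
call that has once run to completion runs in the same way ever after.

\subsubsection*{Running a batch of calls}

$\Lane$ calls $\Select$ on the same corridor. $\Select$ calls itself on
children, and calls $\Lane$ with fewer polygons. $\Loop$ calls itself on
children, and calls $\Lane$. We can thus give every call a \emph{rank},
bounded by a constant, that exceeds the ranks of its subcalls. A call makes
$O(\log n)$ subcalls and $O(\log n)$ lookups.

To turn a stuck call into a reference, we run its own procedure on all of
the at most $B$ children of its interval. These calls have lower rank.
Their answers give the winners or, with $O(1)$ further lane requests, the
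hints, since each of these is a minimum over a union of children.

We run a batch of calls in lock step. At each step, the subcalls of all its
members form a new batch, which we run recursively. When some members are
stuck, we repeat the following until none is:
\begin{quote}
For each key at which calls are stuck, pick one of those calls uniformly at
random. Turn all the picked calls into references, using $O(1)$ batches of
lower rank, and append them to their lists.
\end{quote}
One repetition settles every key of Section~\ref{sec:loops}. By
Lemma~\ref{lem:progress}, each repetition reduces the expected number of
other stuck calls by a constant factor. So $O(\log n)$ repetitions suffice
with high probability.

\subsubsection*{Running time and space}

A batch of $N'$ calls creates $O(\log^2n)$ batches of lower rank, each with
$O(N'+ZB)$ calls. Since there are $O(1)$ ranks, running the $N$ given
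requests as one batch creates only polylogarithmically many batches in all,
each with $O(N+ZB)$ calls. Every repetition adds at most one reference to a
key, so all lists have polylogarithmic length.

The total time is therefore $\Ot(N+ZB)$. The references and the structures
of Section~\ref{sec:dist} occupy $\Ot(Z)=O(n^{1+\eps})$ words. Replaying
one of the given requests makes polylogarithmically many calls, none of
which is stuck, and each lookup takes polylogarithmic time. This proves
Theorem~\ref{thm:requests}.

\section{Answering a query}\label{sec:query}

It remains to prove Theorem~\ref{thm:reduce}. Take the skeleton of $F$ from
Lemma~\ref{lem:skeleton}, and let $\mu$ bound its numbers of marks and of
sides. Consider all corridors and cyclic corridors with $m\le2^k\mu+1$
whose gates are whole sides. There are $O(1)$ of them. We list closed walks
of two kinds.
\begin{enumerate}
\item For each corridor, and each choice of ends $x,y$ that are copies of
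non-terminal marks, we request the lane. We keep it if it has no raised
inner node, which its cost shows. We list every closed walk formed from at
most $2^k\mu$ kept lanes. Its length under the new weights is obtained by
correcting the weights at the ends of the lanes.
\item For each cyclic corridor, we minimize $f$ over the inner nodes of
$\Gamma_0$ by $O(\log n)$ loop requests. We list the result if it has no
raised node. Its length is the same under the new weights.
\end{enumerate}
The list has $O(1)$ entries. A completion remains simply connected when the
copies of the terminals are removed, as it is a tree of discs and these
copies are corners. So the class of a listed walk depends only on its
corridors and their ends, and can be read from the embedded graph of the
$O(1)$ sides. By Lemma~\ref{lem:walks} and the following lemma, trying all
subsets of the list answers the query.

\begin{lemma}
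For each non-zero class $\chi$, the list contains a closed walk of class
$\chi$ that is shortest under the new weights.
\end{lemma}
\begin{proof}
Let $X$ be a shortest closed walk of class $\chi$. It visits each mark at
most $2^k$ times, since otherwise the part between two visits has class
zero and can be removed. Cut $X$ at its marks into at most $2^k\mu$
\emph{pieces}. If $X$ has no mark, cut it at an arbitrary node.

A piece meets the interior of a given side in at most $2^k$ maximal
subwalks. Otherwise the part between two of them, closed up along the side,
would have class zero. Replacing that part by the segment of the side would
shorten $X$, as neither contains a node of $F$.

Suppose $X$ has a mark. Lift a piece to the completion of a polygon that
contains its first edge. The ends of the lift are joined by a corridor with
$m\le2^k\mu+1$. By Lemma~\ref{lem:convex}, the lane of this corridor is no
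longer than the piece under the raised weights. So it has no raised inner
node, and is no longer under the new weights either. It is homotopic to the
piece in the sphere minus the terminals. Replacing every piece by its lane
gives a walk of the first kind, of class $\chi$ and no longer than $X$.

Suppose $X$ has no mark. Follow $X$ through the polygons, and record a
crossing whenever it passes to the polygon across a side. If two cyclically
consecutive crossings enter and leave a polygon through the same side of
it, then by minimality $X$ runs along that side between them. In that case
delete both crossings, and repeat. Some crossings remain, because a closed
walk within one polygon has class zero. They define a cyclic corridor with
$m\le2^k\mu$, and a closed sequence of cost at most the length of $X$ whose
sites are inner nodes of sides. The walk of the second kind for this
corridor has class $\chi$ and is no longer than $X$.
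\end{proof}

\end{document}
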